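\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Dt}{\widetilde D}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Spherically Symmetric Flows of a Viscous Radiative and Reactive Gas in an Exterior Domain: A Short Proof of Global Existence and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Liao, Wang and Zhao on large spherically symmetric flows of a viscous radiative and reactive gas outside the unit ball of $\mathbb R^n$, $n\ge2$. Every parabolic derivative estimate, for the velocity, the temperature, the reactant and the stress, comes from one inequality for a scalar flux. The proof needs only $b\ge3$ for the conductivity exponent, in place of $b>19/4$.
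\end{abstract}

\section{Introduction}

We consider a radiating, chemically reacting gas that fills the exterior of the unit ball of $\mathbb R^n$, $n\ge2$. Its density $\rho$, velocity $\mathbf u$, temperature $\theta$ and reactant fraction $z$ obey
\begin{align*}
\rho_t+\dv(\rho\mathbf u)&=0,\\
(\rho\mathbf u)_t+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla P&=\dv\mathbf S,\\
(\rho e)_t+\dv(\rho e\mathbf u)+P\dv\mathbf u&=\dv(\kappa\nabla\theta)+\mathbf S:\nabla\mathbf u+\lambda\phi\rho z,\\
(\rho z)_t+\dv(\rho z\mathbf u)&=\dv(d\rho\nabla z)-\phi\rho z,
\end{align*}
where $\mathbf S=\mu(\nabla\mathbf u+\nabla\mathbf u^T)+\lambda_1\dv\mathbf u\,\mathbf I$. In terms of the specific volume $v=1/\rho$, the constitutive laws are
\begin{equation}\label{laws}
P=\frac{R\theta}{v}+\frac a3\theta^4,\quad e=c_v\theta+av\theta^4,\quad
\kappa=\kappa_1+\kappa_2v\theta^b,\quad \phi=K\theta^\beta\exp(-A/\theta).
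\end{equation}
The constants $R,a,c_v,\kappa_1,\kappa_2,K,A,d,\lambda,\mu$ and $2\mu+n\lambda_1$ are positive, and hence so is $\alpha=2\mu+\lambda_1$.

For a spherically symmetric flow, let $u$ be the radial velocity and $x\ge0$ the Lagrangian mass coordinate. The radius is then given by
\begin{equation}\label{radius}
r^n(t,x)=1+n\int_0^xv(t,y)\,dy,
\end{equation}
and the equations become
\begin{equation}\label{system}
\begin{aligned}
v_t&=(r^{n-1}u)_x,\\
u_t&=r^{n-1}\sigma_x,\qquad \sigma:=\alpha\frac{(r^{n-1}u)_x}{v}-P,\\
e_t&=\Big(\frac{r^{2n-2}\kappa\theta_x}{v}\Big)_x+\sigma(r^{n-1}u)_x-2\mu(n-1)(r^{n-2}u^2)_x+\lambda\phi z,\\
z_t&=\Big(\frac{d\,r^{2n-2}z_x}{v^2}\Big)_x-\phi z.
\end{aligned}
\end{equation}
We impose
\begin{equation}\label{ibc}
\begin{gathered}
(v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0),\qquad (u,\theta_x,z_x)|_{x=0}=0,\\
\lim_{x\to\infty}(v,u,\theta,z)=(1,0,1,0).
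\end{gathered}
\end{equation}

We first recall the work closest to this problem. In one dimension, large solutions on a bounded interval were constructed by Ducomet \cite{Du} for $b\ge4$, by Umehara and Tani \cite{UT} for $b\ge3$, and by Jiang and Zheng \cite{JZ} for $b\ge2$, under various boundary conditions. The Cauchy problem was solved by Liao and Zhao \cite{LZ} for $b>11/3$ and by Liao \cite{Liao} for $b>12/7$, in both cases with $0\le\beta<b+9$.

In several dimensions, the exterior problem for the polytropic gas was studied by Jiang \cite{J96} and Liang \cite{Liang}, and \eqref{system} in a bounded annulus by Qin, Zhang, Su and Cao \cite{QZSC}. Liao, Wang and Zhao \cite{LWZ} obtained global existence and convergence to equilibrium for \eqref{laws}--\eqref{ibc} when $b>19/4$ and $0\le\beta<b+9$. They estimate $v_x$ and $u_x$ first without and then with weights. They bound the temperature by coupling three functionals, one of which requires differentiating the momentum equation in time. More than fifty integrals are estimated separately along the way.

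Our purpose is to give a much shorter proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge2$, write $r_0=r(0,\cdot)$, and assume that
\begin{itemize}
\item the exponents satisfy $b\ge3$ and $0\le\beta<b+9$;
\item the data satisfy $u_0(0)=0$, $\inf v_0>0$, $\inf\theta_0>0$, $0\le z_0\le1$, $z_0\in L^1(0,\infty)$ and
\[
(v_0-1,u_0,\theta_0-1,z_0),\quad r_0^{n-1}(v_0,u_0,\theta_0,z_0)_x,\quad r_0^{n-1}v_{0xx},\quad u_{0xx}\ \in L^2(0,\infty).
\]
\end{itemize}
Then \eqref{laws}--\eqref{ibc} has a unique global solution. There are constants $c,C>0$, depending only on $n$, the physical parameters and the data, such that
\begin{equation}\label{T1}
c\le v\le C,\qquad c\le\theta\le C,\qquad 0\le z\le1
\end{equation}
on $[0,\infty)\times[0,\infty)$ and, with $\|\cdot\|$ the norm of $L^2(0,\infty)$,
\begin{equation}\label{T2}
\begin{aligned}
&\sup_{t\ge0}\Big\{\|(v-1,u,\theta-1,z)\|^2+\|r^{n-1}(v_x,u_x,\theta_x,z_x,v_{xx})\|^2+\|u_{xx}\|^2+\|z\|_{L^1}\Big\}\\
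&\qquad+\int_0^\infty\Big\{\|r^{n-1}(v_x,u_x,\theta_x,z_x,v_{xx})\|^2+\|r^{2n-2}(u_{xx},\theta_{xx},z_{xx})\|^2\Big\}dt\le C.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{T3}
\lim_{t\to\infty}\ \sup_{x\ge0}|(v-1,u,\theta-1,z)(t,x)|=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LWZ}. That result assumes $b>19/4$ and has the smaller weight $r^{n-1}$ on $\theta_{xx}$ and $z_{xx}$. Uniqueness holds in that larger class as well (Lemma \ref{local}). The physically important value $b=3$ is now included.
\end{remark}

The steps of the proof, and their sources, are as follows.
\begin{itemize}
\item[(i)] The entropy estimate is the usual one, as in \cite{LWZ}. Because the entropy controls the radiation energy $v\theta^4$, it gives $\int_0^\infty\|u\|_{L^\infty}^2dt\le C$ in one line. This holds for every $n\ge2$ and needs no pointwise bound on $v$. It is what makes the geometric terms harmless.

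\item[(ii)] Both bounds on $v$ are read off from one ordinary differential equation, \eqref{ode}. It is a form of the representation of Kazhikhov and Shelukhin \cite{KS}, as localized by Jiang \cite{J99}, normalized by an integral over a unit interval. Li and Liu \cite{LL} use this normalization for planar magnetohydrodynamics. They also bound $\theta$ from below before bounding it from above, by restarting at times of small dissipation. We follow that order, with a barrier in place of their $L^p$ estimates.

\item[(iii)] The main simplification is Lemma \ref{flux}. We write each parabolic equation in terms of its flux $Q$ and estimate $\|Q\|$ directly. The multiplier is the principal part of Kawohl's \cite{Ka}. Leaving out the rest of his multiplier leaves only three error terms, none containing a second derivative, and the weights are absorbed into the operator $r^{n-1}\partial_x$. The lemma is proved once and used four times.

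\item[(iv)] With $M=\sup\theta$, two of these applications give $M^{2b+6}\le C(M^{b+7}+M^{b-3+\beta})$, so $M$ is bounded. The idea of closing in powers of $M$ without a bound on $\sup_t\|u_{xx}\|$ is due to Liao \cite{Liao} in one dimension. Lemma \ref{vx} is the radial analogue of his Lemma 2.7.
\end{itemize}
The cited papers are sources of ideas only; none of their results is assumed.

Section 2 treats the local solution and the entropy. Sections 3, 4 and 5 give the bounds on $v$, the lower bound on $\theta$ and the upper bound on $\theta$. Section 6 finishes the proof.

\medskip
\noindent{\bf Notations:} The letters $c,C$ denote positive constants with the dependence stated in Theorem \ref{main}; in particular, they do not depend on the time $T$. An integral without limits is taken over $x\in(0,\infty)$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(0,\infty)$ and put $\|f\|_T^2=\int_0^T\|f\|^2dt$. The letter $I$ denotes an arbitrary interval $[j,j+1]$ with $j\ge0$, and constants do not depend on $j$. Finally, $\chi_\delta(s)=\min\{s_+/\delta,1\}$.

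\section{Basic energy estimates}

Set
\[
Df=r^{n-1}f_x,\qquad \Dt f=(r^{n-1}f)_x=Df+(n-1)\frac{vf}{r},\qquad w=\Dt u,\qquad k=\frac{\kappa_1}{v}+\kappa_2\theta^b.
\]
We have $r\ge1$, $r_t=u$ and $Dr=v$. Define $S\ge0$ by
\begin{equation}\label{S}
S^2=(Du)^2+(n-1)\frac{v^2u^2}{r^2}=w^2-(n-1)v(r^{n-2}u^2)_x.
\end{equation}
By the Cauchy--Schwarz inequality, $w^2\le nS^2$. Since $\mu>0$ and $2\mu+n\lambda_1>0$, the viscous heating satisfies
\begin{equation}\label{Phi}
\Phi:=\frac{\alpha w^2}{v}-2\mu(n-1)(r^{n-2}u^2)_x=\frac{\lambda_1w^2+2\mu S^2}{v},\qquad cS^2\le v\Phi\le CS^2.
\end{equation}
The system now reads
\begin{align}
v_t&=w,\qquad u_t=D\sigma=\Dt\Big(\frac\alpha vDu\Big)-DP-\alpha(n-1)\frac{vu}{r^2},\label{equ}\\
e_t+Pw&=e_\theta\theta_t+\theta P_\theta w=\Dt(kD\theta)+\Phi+\lambda\phi z,\label{eqt}\\
z_t&=\Dt(dv^{-2}Dz)-\phi z.\label{eqz}
\end{align}

Let $p(x)=(1+x)^{(n-1)/n}$, which is comparable to $r^{n-1}$ whenever $v$ has positive upper and lower bounds. Put
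\[
\HH=\{f:\ f,\ pf_x\in L^2\},\qquad \WW_T=\{g\in C([0,T];\HH):\ \|g_t\|_T+\|p^2g_{xx}\|_T<\infty\},
\]
and $U=(u,\theta-1,z)$. A \emph{strong solution} on $[0,T]$ is a solution for which $v-1\in C([0,T];\HH)$, $U\in\WW_T$, and $v,\theta$ have positive infima. We freely use $\|f\|_\infty^2\le2\|f\|\|f_x\|$ and
\[
\int f\,\Dt g=-\int g\,Df\qquad\text{if }f,g\in\HH\text{ and }f(0)g(0)=0.
\]
There is no contribution from infinity, because $r^{n-1}fg$ has an integrable derivative and $fg$ is integrable.

The local theory is standard. We include a proof because of the weights.

\begin{lemma}\label{local}
Let $v_0-1,U_0\in\HH$, $u_0(0)=0$, $\inf v_0>0$ and $\inf\theta_0>0$. Then a strong solution exists on some interval $[0,\tau]$, where $\tau$ depends only on bounds for these norms and infima. It is unique among the solutions with $v-1,U\in L^\infty_t\HH$, $pU_{xx}\in L^2_tL^2_x$ and $v,\theta$ bounded away from zero.
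\end{lemma}

\begin{proof}
With $\LL=\partial_xp^2\partial_x$, the equations for $U$ have the form $U_t=\mathcal A\LL U+\mathcal F$. Here $\mathcal A$ is a positive diagonal matrix, and $\mathcal F$ is a sum of monomials of degree one or two in $(U,pU_x,pv_x)$, none containing $(pv_x)^2$. All coefficients are locally bounded, locally Lipschitz functions of the positive variables $v,\theta,r^n/(1+x)$, uniformly in $x$. The map $v\mapsto r^n/(1+x)$ is Lipschitz in $L^\infty$.

Let $\mathcal A_0=\mathcal A|_{t=0}$. Under the boundary conditions, each component of $\mathcal A_0\LL$ is self-adjoint and nonpositive in $L^2(\mathcal A_0^{-1}dx)$. Hence $\widehat U_t-\mathcal A_0\LL\widehat U=G$, $\widehat U(0)=U_0$ is solvable. Testing with $\widehat U$ and $\LL\widehat U$ gives, for $\tau\le1$,
\begin{equation}\label{lin}
\|\widehat U\|_{\WW_\tau}\le C(\|U_0\|_\HH+\|G\|_\tau).
\end{equation}
Consider the pairs $(v,U)$ that satisfy \eqref{ibc} and for which the norm
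\[
\sup_{t\le\tau}\|(v-1,U)\|_\HH+\|(v_t,U_t,p^2U_{xx})\|_\tau
\]
is at most $B$. By interpolation,
\[
\sup_{t\le\tau}\|(v-v_0,U-U_0)\|_\infty+\Big(\int_0^\tau\|pU_x\|_\infty^2dt\Big)^{1/2}\le CB\tau^{1/4},
\]
and the same holds for the difference of two pairs, with $B$ replaced by their distance. In particular, $v$ and $\theta$ stay away from zero for small $\tau$.

Map $(v,U)$ to $(v_0+\int_0^tw\,ds,\ \widehat U)$, where $G=(\mathcal A-\mathcal A_0)\LL U+\mathcal F$. The size and the Lipschitz constant of $G$ in $L^2_tL^2_x$ are at most $C_B\tau^{1/4}$. So are those of $w$ in $L^1_t\HH\cap L^2_tL^2_x$. By \eqref{lin}, the map is a contraction of this set for $B$ large and $\tau$ small. This gives existence, and uniqueness among strong solutions.

For a solution in the larger class, $pU_x\in L^2_tL^\infty_x$, so $\mathcal F\in L^2_tL^2_x$. Test the equation with $\psi(x/m)^2\LL U$, where $\psi$ is a smooth cutoff equal to $1$ near $0$. Since $p\,\partial_x[\psi(x/m)]$ is bounded uniformly in $m\ge1$, letting $m\to\infty$ gives $\LL U,U_t\in L^2_tL^2_x$. The solution is therefore strong.
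\end{proof}

From now on the hypotheses of Theorem \ref{main} hold, and $(v,u,\theta,z)$ is a strong solution on $[0,T]$. Define
\begin{gather*}
\eta=c_v(\theta-\ln\theta-1)+R(v-\ln v-1)+\frac a3v(\theta-1)^2(3\theta^2+2\theta+1),\\
V(t)=\int\Big(\frac{\Phi}{\theta}+\frac{k(D\theta)^2}{\theta^2}\Big),\qquad P_*=P(1,1).
\end{gather*}

\begin{lemma}\label{energy}
We have $0\le z\le1$ and
\begin{equation}\label{en}
\sup_{t\le T}\int(\eta+u^2+z)+\int_0^T\Big(V+\int\phi z+\int\frac{(Dz)^2}{v^2}\Big)dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be convex, with $H(0)=H'(0)=0$ and $H'$ Lipschitz. Testing \eqref{eqz} with $H'(z)$ gives
\[
\frac{d}{dt}\int H(z)+\int H''(z)\frac{d\,(Dz)^2}{v^2}+\int\phi zH'(z)=0.
\]
The choices $H=z_-^2$ and $H=(z-1)_+^2$ give $0\le z\le1$. The choice $H=z^2$ bounds the term with $Dz$. Taking $H'=\chi_\delta$ and letting $\delta\downarrow0$ gives $\int z+\int_0^t\!\int\phi z\le\int z_0$.

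Direct differentiation shows that $\eta_t=(1-\theta^{-1})(e_\theta\theta_t+\theta P_\theta w)-(P-P_*)w$. Also, $\int\Phi=\alpha\int w^2/v$ by \eqref{Phi}, so $\frac12\frac d{dt}\|u\|^2=\int(P-P_*)w-\int\Phi$. Adding these and using \eqref{eqt}, we obtain
\[
\frac d{dt}\int\Big(\eta+\frac{u^2}2\Big)+V=\lambda\int(1-\theta^{-1})\phi z\le\lambda\int\phi z.\qedhere
\]
\end{proof}

Jensen's inequality and the elementary bound $v\theta+v\theta^4\le C(v+\eta)$ now give
\begin{equation}\label{means}
c\le\int_Iv\le C,\qquad c\le\int_I\theta\le C,\qquad \int_Iv\theta^4\le C.
\end{equation}

\section{Uniform bounds of $v(t,x)$}

We first collect the pointwise information contained in $V$.

\begin{lemma}\label{point}
For $0\le t\le T$,
\begin{equation}\label{pt}
\|u\|_\infty^2\le CV,\qquad \osc_I\theta^4\le C(V^{1/2}+V),\qquad \|\theta\|_\infty^4\le C(1+V).
\end{equation}
Moreover, there are constants $L,\theta_*>0$, independent of $T$, such that every subinterval of $[0,T]$ of length $L$ contains a set of times of measure at least $1$ at which $\inf_x\theta\ge\theta_*$.
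\end{lemma}

\begin{proof}
By \eqref{Phi}, \eqref{en} and \eqref{radius},
\[
r^{2n-2}u^2=\Big(\int_0^xw\Big)^2\le CV\int_0^xv\theta\le CV\int_0^x(v+\eta)\le CVr^n.
\]
Since $n\ge2$ and $r\ge1$, this is the first bound.

Let $O=\osc_I\theta^4$. By \eqref{means}, $\max_I\theta^4\le C+O$. Since $b\ge3$, we have $\theta^8/k\le C(v+\theta^5)$. Hence
\[
O\le4\int_I\theta^3|\theta_x|\le4V^{1/2}\Big(\int_I\frac{\theta^8}k\Big)^{1/2}\le CV^{1/2}(1+O)^{1/2},
\]
which gives the other two bounds.

Finally, $\max_I\theta\ge c$ by \eqref{means}. Thus $\inf_x\theta\ge\theta_*>0$ whenever $V\le\varepsilon_0$, for a small fixed $\varepsilon_0$. By \eqref{en}, the remaining times have measure at most $C/\varepsilon_0$. Take $L=1+C/\varepsilon_0$.
\end{proof}

\begin{lemma}\label{vol}
We have $c\le v\le C$ on $[0,T]\times[0,\infty)$.
\end{lemma}

\begin{proof}
For $x\in I=[j,j+1]$, put
\[
h(t,x)=\frac1\alpha\int_j^x\Big(r^{1-n}u+(n-1)\int_0^tr^{-n}u^2\,ds\Big)dx',\qquad
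y=\frac{v\exp(-h)}{\int_Iv\exp(-h)}.
\]
By \eqref{en} and \eqref{pt}, $|h|\le C$, so $c\le y/v\le C$ by \eqref{means}. The momentum equation gives $\alpha h_t=\sigma(t,x)-\sigma(t,j)$, while $\alpha(\ln v)_t=\sigma+P$. Hence $\alpha(\ln v-h)_t=P+\sigma(t,j)$. The normalization removes the term $\sigma(t,j)$ and leaves
\begin{equation}\label{ode}
\alpha y_t=y\Big(P-\int_IyP\Big),\qquad \int_Iy=1.
\end{equation}

We have $yP\ge c\theta$, and $\int_IyP\le C$ by \eqref{means}. Thus $y_t+Cy\ge c\theta$. For $t\le L$ this gives $y(t)\ge\exp(-CL)\,y(0)\ge c$. For $t\ge L$, Lemma \ref{point} gives
\[
y(t)\ge c\exp(-CL)\int_{t-L}^t\theta\,ds\ge c.
\]

For the upper bound, note that the radiation pressure enters \eqref{ode} only through its oscillation. By \eqref{means}, \eqref{pt} and Young's inequality,
\[
\alpha y_t\le R\theta\frac yv+y\Big(\frac a3\osc_I\theta^4-R\int_I\theta\frac yv\Big)\le C(1+V)+(CV-c)y.
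\]
Since $\int_0^TV\,dt\le C$, Gronwall's inequality gives $y\le C$.
\end{proof}

\section{Lower bound of $\theta(t,x)$}

\begin{lemma}\label{low}
We have $\theta\ge c$ on $[0,T]\times[0,\infty)$.
\end{lemma}

\begin{proof}
Fix a time $s$, and for $t\ge s$ set
\[
\ell(t)=\min\{\tfrac12,\inf_x\theta(s,x)\}\exp(-\Gamma(t-s)),\qquad \Psi=e(v,\ell)-e(v,\theta).
\]
The set $\{\Psi>0\}=\{\theta<\ell\}$ is bounded in $x$, and $P\le C\ell$ on it. On this set, \eqref{eqt} and \eqref{Phi} give
\[
\Psi_t+\Dt(kD\theta)\le c_v\ell'+C\ell|w|-cw^2\le(C-c_v\Gamma)\ell\le0,
\]
provided that $\Gamma$ is a large constant. Moreover,
\[
\int_{\{\theta<\ell\}}\Dt(kD\theta)=\lim_{\delta\downarrow0}\int\chi_\delta(\ell-\theta)\Dt(kD\theta)
=\lim_{\delta\downarrow0}\int\chi_\delta'(\ell-\theta)k(D\theta)^2\ge0.
\]
Therefore $\frac d{dt}\int\Psi_+\le0$. Since $\Psi_+(s)=0$, we conclude that $\theta\ge\ell$ for $t\ge s$.

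If $t\le L$, take $s=0$. Otherwise use Lemma \ref{point} to choose $s\in[t-L,t]$ with $\inf_x\theta(s,x)\ge\theta_*$. In both cases $\ell(t)\ge c$.
\end{proof}

\section{Upper bound of $\theta(t,x)$}

The following lemma is our only parabolic derivative estimate.

\begin{lemma}[Flux inequality]\label{flux}
Suppose that $g$ belongs to $\WW_T$ up to an additive constant, that $g(t,0)\equiv0$ or $g_x(t,0)\equiv0$, and that
\[
\omega g_t-\Dt Q=f,\qquad Q=\nu(v,g)Dg.
\]
Here $\nu$ is smooth, and $c\le\omega\le C\nu$ and $|\nu_v|\le C$ along the solution. Then
\begin{equation}\label{F}
\frac d{dt}\|Q\|^2+c\big(\|g_t\|^2+\|\Dt Q\|^2+\|Q\|_\infty^2\big)\le\int\frac\nu\omega f^2+C\Lambda\|Q\|^2,
\end{equation}
where $\Lambda=1+\|Du\|^{4/3}+\|Dv\|^4$.
\end{lemma}

\begin{proof}
In the difference $(\nu g_x)_t-(\nu g_t)_x$, the terms containing $\nu_g$ cancel. Hence
\[
Q_t=D(\nu g_t)+(n-1)\frac urQ+\nu_v(wDg-g_tDv).
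\]
Multiply by $Q$ and integrate. Under either boundary condition we obtain
\begin{equation}\label{Fid}
\frac12\frac d{dt}\|Q\|^2+\int\nu g_t\Dt Q=(n-1)\int\frac urQ^2+\int\nu_vQ(wDg-g_tDv).
\end{equation}
This identity does not use the equation for $g$. It is justified by mollifying $g$ in time, which preserves the boundary condition, and passing to the limit in $\WW_T$.

The equation now gives
\[
2\nu g_t\Dt Q=\nu\omega g_t^2+\frac\nu\omega\big((\Dt Q)^2-f^2\big)\ge c\big(g_t^2+(\Dt Q)^2\big)-\frac\nu\omega f^2.
\]
Let $B=\|Q\|+\|\Dt Q\|+\|g_t\|$. Since $|Q_x|\le|\Dt Q|+C|Q|$, we have $\|Q\|_\infty^2\le C\|Q\|B$. Also, $|Dg|\le C|Q|$ and $\|u/r\|+\|w\|\le C(1+\|Du\|)$. The right side of \eqref{Fid} is therefore at most
\[
C(1+\|Du\|)\|Q\|^{3/2}B^{1/2}+C\|Dv\|\,\|Q\|^{1/2}B^{3/2}\le\varepsilon B^2+C_\varepsilon\Lambda\|Q\|^2.
\]
Taking $\varepsilon$ small proves \eqref{F}.
\end{proof}

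Let $M=\sup_{[0,T]\times[0,\infty)}\theta$, so that $1\le M<\infty$. By Lemmas \ref{vol} and \ref{low}, $k$ is comparable to $\theta^b$, and $e_\theta$ and $P_\theta$ are comparable to $\theta^3$. Since $b\ge3$, the definition of $V$ gives
\begin{equation}\label{MV}
\|S\|^2+\|\theta D\theta\|^2\le CMV,\qquad \|kD\theta\|^2\le CM^{b+2}V.
\end{equation}
Recall that $S$ controls $|w|$, $|Du|$ and $|u|/r$. To use \eqref{F} we need a bound on $Dv$, which comes from the classical functional of Kanel' \cite{Kan}.

\begin{lemma}\label{vx}
We have $\sup_{t\le T}\|Dv\|^2+\|Dv\|_T^2\le CM$.
\end{lemma}

\begin{proof}
Let $m=Dv/v$. Then
\[
m_t=D\Big(\frac wv\Big)+(n-1)\frac urm,\qquad \alpha D\Big(\frac wv\Big)=u_t+P_\theta D\theta-\frac{R\theta}vm.
\]
For a large constant $C_0$, the quantity $E=C_0+\int(\frac\alpha2m^2-um)$ is comparable to $1+\|m\|^2$. It satisfies
\[
E'+R\int\frac\theta vm^2=\int\frac{w^2}v+\int P_\theta\,mD\theta+(n-1)\int\frac urm(\alpha m-u).
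\]
By \eqref{pt} and \eqref{MV}, the right side is at most
\[
CMV+C(1+V)^{1/2}\|m\|(MV)^{1/2}+CV^{1/2}\|m\|(\|m\|+1)\le\varepsilon\|m\|^2+C_\varepsilon V(M+E).
\]
Since $\theta/v\ge c$, the term $\varepsilon\|m\|^2$ can be absorbed. Gronwall's inequality and \eqref{en} complete the proof.
\end{proof}

\begin{lemma}\label{up}
We have $M\le C$ and
\begin{equation}\label{first}
\sup_{t\le T}\big(\|v-1\|_\HH^2+\|U\|_\HH^2\big)+\|(S,Dv,DU,U_t,r^{2n-2}U_{xx})\|_T^2+\int_0^T\|DU\|_\infty^2dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{flux} to $u$, $\theta$ and $z$ in turn, and integrate in time.

\emph{The velocity.} By \eqref{equ}, we may take $g=u$, $\omega=1$, $\nu=\alpha/v$ and $f=-DP-\alpha(n-1)vu/r^2$. By \eqref{MV} and Lemma \ref{vx},
\[
\|f\|_T^2\le C\big(M^4\|\theta D\theta\|_T^2+M^2\|Dv\|_T^2+\|S\|_T^2\big)\le CM^5,\qquad \|Du\|_T^2\le CM.
\]
Thus $Y=\sup_{t\le T}\|Du\|^2+\int_0^T\|Du\|_\infty^2dt$ satisfies
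\[
Y\le CM^5+C(1+Y^{2/3}+M^2)M.
\]
It follows that $Y\le CM^5$, and hence also $\Lambda\le CM^5$.

\emph{The temperature.} By \eqref{eqt}, we may take $g=\theta$, $\omega=e_\theta$, $\nu=k$ and $f=-\theta P_\theta w+\Phi+\lambda\phi z$. The hypotheses of Lemma \ref{flux} hold because $b\ge3$ and $k_v=-\kappa_1/v^2$. We have $k/e_\theta\le CM^{b-3}$. By \eqref{en}, \eqref{pt} and \eqref{MV},
\[
\|\theta P_\theta w\|_T^2\le CM^9,\qquad \|\phi z\|_T^2\le CM^\beta,\qquad
\|\Phi\|_T^2\le CY^2+C\int_0^T\|u\|_\infty^2\|u\|^2dt\le CM^{10}.
\]
Also, $\int_0^T\Lambda\|kD\theta\|^2dt\le CM^{b+7}$. Therefore \eqref{F} gives
\[
\sup_{t\le T}\|kD\theta\|^2\le C(M^{b+7}+M^{b-3+\beta}).
\]
On the other hand, $\int_I\theta^4\le C$ by \eqref{means} and Lemma \ref{vol}, so
\[
\osc_I\theta^{b+3}\le C\int_I\theta^2|kD\theta|\le C\|kD\theta\|.
\]
Since $\min_I\theta\le C$, we arrive at
\[
M^{2b+6}\le C(M^{b+7}+M^{b-3+\beta}).
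\]
Both exponents on the right are smaller than $2b+6$. Hence $M\le C$ and $\Lambda\le C$.

\emph{The reactant.} Take $g=z$, $\omega=1$, $\nu=d/v^2$ and $f=-\phi z$. Then $\|f\|_T+\|Q\|_T\le C$ by \eqref{en}.

In all three cases, the right side of \eqref{F} now has a bounded time integral. The identity
\begin{equation}\label{expand}
\Dt Q=\nu r^{2n-2}g_{xx}+2(n-1)\frac vrQ+(\nu_vDv+\nu_gDg)Dg
\end{equation}
then bounds $\|r^{2n-2}g_{xx}\|_T$, because the last term has norm at most $C\|Q\|_\infty$. Finally, $\eta\ge c\,((v-1)^2+(\theta-1)^2)$, so \eqref{en} bounds $\|(v-1,U)\|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Two second-order bounds remain. The first comes from an ordinary differential equation.

\begin{lemma}\label{vxx}
We have $\sup_{t\le T}\big(\|v_x\|_\infty+\|r^{n-1}v_{xx}\|\big)+\|r^{n-1}v_{xx}\|_T\le C$.
\end{lemma}

\begin{proof}
Put $\xi=\alpha v_x/v-r^{1-n}u$ and $\gamma=R\theta/(\alpha v)\ge c$. The momentum equation becomes
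\[
\xi_t+\gamma\xi=G:=P_\theta\theta_x-\gamma r^{1-n}u+(n-1)r^{-n}u^2.
\]
By \eqref{pt} and \eqref{first}, $u$ is bounded and $\int_0^T\|G\|_\infty^2dt\le C$. Since $\xi(0)\in H^1$, Duhamel's formula gives $|\xi|+|v_x|\le C$.

As $\gamma,G\in L^2_tH^1_{\rm loc}$, that formula can be differentiated in $x$. This gives $(p\xi_x)_t+\gamma p\xi_x=G_1$, where $G_1=p(G_x-\gamma_x\xi)$ satisfies
\[
|G_1|\le C\big(p|\theta_{xx}|+(|Dv|+|D\theta|)(1+|\theta_x|)+S\big).
\]
Thus $\|G_1\|_T\le C$ by \eqref{first}. We also have
\[
p\,|\alpha v_{xx}/v-\xi_x|\le C(|Dv|+S),
\]
so $\|p\xi_x(0)\|\le C$. Hence
\[
\|p\xi_x(t)\|\le C\exp(-ct)+\int_0^t\exp(-c(t-s))\|G_1(s)\|\,ds,
\]
which is bounded in both $L^\infty(0,T)$ and $L^2(0,T)$. The last two displays prove the lemma.
\end{proof}

For $u_{xx}$ we apply the flux inequality to the stress, which is the effective viscous flux of Hoff \cite{Hoff}. The hypothesis on $u_{0xx}$ carries no weight, so $D\sigma=u_t$ need not be square integrable at $t=0$. We therefore multiply the stress by a decaying factor.

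\begin{lemma}\label{uxx}
We have $\sup_{t\le T}\|u_{xx}\|\le C$.
\end{lemma}

\begin{proof}
Let $\zeta=(1+x^2)^{(1-n)/n}$ and $g=\zeta(\sigma+P_*)$. Then $\zeta$ is comparable to $r^{2-2n}$, $\zeta_x(0)=0$, and $D\zeta$ and $\Dt D\zeta$ are bounded. By \eqref{first}, $\|\sigma+P_*\|\le C$. By \eqref{equ}, \eqref{expand} and the bound $\zeta|Dv|\le C|v_x|\le C$,
\begin{equation}\label{equiv}
\Big\|Dg-\frac\alpha v\zeta r^{2n-2}u_{xx}\Big\|\le C\qquad(0\le t\le T).
\end{equation}
In particular, $g(0)\in\HH$, and it suffices to bound $\|Dg\|$.

Since $w_t=\Dt D\sigma+(n-1)(r^{n-2}u^2)_x$, the definition of $\sigma$ and \eqref{S} give
\[
v\sigma_t-\alpha\Dt D\sigma=F:=-\frac{\alpha S^2}v-vP_t,
\]
and $\|F\|_T\le C$ by \eqref{first}. Because $u(t,0)=0$, this equation holds against every test function in $\HH$, that is, with the Neumann condition. So $g$ is a weak solution of the linear Neumann problem
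\[
vg_t-\alpha\Dt Dg=f:=\zeta F-2\alpha u_tD\zeta-\alpha(\sigma+P_*)\Dt D\zeta.
\]
This problem has a solution in $\WW_T$ with initial value $g(0)$, obtained from \eqref{lin} by freezing the coefficients on short time intervals. Weak solutions are unique by the $L^2$ energy estimate, since $v_t\in L^2_tL^\infty_x$. Hence $g\in\WW_T$.

Lemma \ref{flux}, with $\omega=v$ and $\nu=\alpha$, now gives
\[
\frac d{dt}\|Dg\|^2\le C(\|f\|^2+\|Dg\|^2).
\]
By \eqref{first}, the integral of the right side over any time interval of length at most $1$ is bounded by $C$. For $t\le1$, integrate from $0$. For $t>1$, integrate from $s$ to $t$ and average over $s\in[t-1,t]$. In both cases $\|Dg(t)\|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{vol}, \ref{low} and \ref{up} bound, independently of $T$, every quantity on which the existence time in Lemma \ref{local} depends. The strong solution is therefore global, and it is unique by Lemma \ref{local}. Letting $T\to\infty$ in Lemmas \ref{energy}, \ref{vol}, \ref{low}, \ref{up}, \ref{vxx} and \ref{uxx} gives \eqref{T1} and \eqref{T2}.

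Finally, let $W=(v-1,U)$. By \eqref{first},
\[
\int_0^\infty\|W\|_\infty^4dt\le C\int_0^\infty\|W_x\|^2dt\le C.
\]
Since $W_t=(w,U_t)\in L^2_tL^2_x$, we also have
\[
\|W(t)-W(s)\|_\infty^2\le C\|W(t)-W(s)\|\le C|t-s|^{1/2}.
\]
Thus $\|W(t)\|_\infty^4$ is integrable and uniformly continuous on $[0,\infty)$, so it tends to zero. This is \eqref{T3}.
\end{proof}

\end{document}
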